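\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hol}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Burniat surfaces revisited]{Burniat surfaces revisited: a short
determination of the primary and secondary components of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
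\maketitle

\section*{Introduction}

In 1966 Burniat \cite{Bu} obtained minimal surfaces of general type with
$p_g=0$ and $2\le K^2\le 6$ from bidouble covers of the plane branched on nine
lines; a modern account is in \cite{Pe}. The surfaces with $K^2=6$ are called
\emph{primary}, those with $K^2=5,4$ \emph{secondary}. For $K^2=4$ there are
two families, the \emph{nodal} and the \emph{non nodal} one.

Mendes Lopes and Pardini \cite{MP} showed that the primary surfaces fill a
connected component of the moduli space; see \cite{AP,BC1} for other proofs.
Kulikov \cite{Ku} studied the deformations of the secondary surfaces. Bauer and
Catanese then treated all four families in the two main theorems of \cite{BC2}.

The first of those theorems says that the nodal surfaces form an everywhere non
reduced connected component of dimension $2$. \emph{This is false}, and its
authors corrected it in \cite{BC3,Err}: the component has dimension $3$, and it
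also contains the \emph{extended} Burniat surfaces. We give one short proof for
the corrected first theorem and for the second theorem as originally stated.

We work over $\CC$. We write $S$ for a minimal surface of general type, $X$ for
its canonical model, and $\Def$ for the base of the Kuranishi family. The moduli
spaces $\MM^{min}_{\chi,K^2}$ and $\MM^{can}_{\chi,K^2}$ are locally the
quotients of $\Def(S)$ and $\Def(X)$ by the finite group $\Aut(X)$.

\begin{theo}\label{nodal}
The nodal and the extended Burniat surfaces with $K^2=4$ together make up a
connected component of $\MM^{can}_{1,4}$. It is irreducible, normal and rational
of dimension $3$, and at each of its points both $\Def(S)$ and $\Def(X)$ are
smooth. The nodal Burniat surfaces form a closed irreducible rational surface
in it.
\end{theo}

\begin{theo}\label{nonnodal}
Let $d\in\{6,5,4\}$. The Burniat surfaces with $K^2=d$, taken of non nodal type
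if $d=4$, make up a connected component of $\MM^{min}_{1,d}$. It is irreducible,
normal and rational of dimension $d-2$, and at each of its points $\Def(S)$ is
smooth.
\end{theo}

In \cite{BC3,Err} the component of Theorem \ref{nodal} is only asserted to be
unirational.

As in \cite{BC2}, we bound a tangent space and then study one parameter limits
through their quotients by the Galois group. The main simplification is in the
second step. The quotient of a limit is Gorenstein because the group has
exponent $2$, and its branch curve stays reduced when pulled back to the minimal
resolution. This curve is a sum of three anticanonical divisors. A $(-2)$-curve
lies in at most one of them, so it is orthogonal to all components of the other
two, and this leaves no room for a new $(-2)$-curve. The argument replaces both
the count of lines on singular Del Pezzo surfaces and the classification of
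quotients of rational double points used in \cite{BC2,BC3}. In the first step,
restriction to a conic reduces the calculation to sections of line bundles. We
need neither direct images of logarithmic sheaves under blow ups nor equivariant
deformation theory.

Several ideas are borrowed. The extended surfaces and their equation over the
node come from \cite{BC3}. The appendix of that paper rederives some of the
tangent space dimensions, by a conic fibration as I recall, and I claim no
novelty for that idea. Studying a Burniat surface through the pair formed by the
base and half the branch curve is the viewpoint of \cite{AP,AH}. The invariants
used for rationality when $K^2=6$ are essentially those of \cite{BC2}.

We use the following general results. Throughout, $G=(\ZZ/2\ZZ)^2$.

\begin{enumerate}
\item[(A)] \cite[\S2, in particular Thm.~2.16]{C2}, \cite{Pa}.
Let $D_1,D_2,D_3$ be nonzero effective divisors on a smooth rational surface
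$Y$, with reduced sum $D$ and with $D_j+D_k\equiv2L_i$ for
$\{i,j,k\}=\{1,2,3\}$. There is a unique normal $G$-cover $p\colon Z\to Y$ whose
$i$-th involution has branch divisor $D_i$. Over the open set where the $D_i$
are smooth and $D$ has normal crossings, $Z$ is smooth,
$p_*\hol_Z=\hol_Y\oplus\bigoplus_i\hol_Y(-L_i)$, and
$p_*(\Omega^1_Z\otimes\Omega^2_Z)$ equals
\begin{equation}\label{split}
\Omega^1_Y(\log D)(K_Y)\oplus\bigoplus_{i=1}^3\Omega^1_Y(\log D_i)(K_Y+L_i).
\end{equation}
\item[(B)] \cite{BW}. The map $\Def(S)\to\Def(X)$ is a base change of the
quotient map of a vector space by a Weyl group. In particular it is finite and
flat.
\item[(C)] \cite[Thm.~1.8]{C1}. In a flat family of canonical models over a
smooth curve, a fibrewise action of a finite group given outside one fibre
extends to the whole family.
\item[(D)] \cite[Prop.~5.20]{KM}. If $\pi\colon X\to Y'$ is a finite surjection
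of normal surfaces with $K_X=\pi^*(K_{Y'}+\Delta)$, then $X$ is Kawamata log
terminal (klt) if and only if $(Y',\Delta)$ is.
\item[(E)] (Brieskorn, Tjurina; see \cite[Thm.~4.28]{KM}.) A flat proper family
of surfaces with rational double points over a small disc has a simultaneous
minimal resolution after a finite base change.
\end{enumerate}

\section{The local moduli spaces of the four families}

Let $P_1,P_2,P_3$ be the coordinate points of $\PP^2$, with indices $i$ read
modulo $3$. Put $x_i=y_{i+1}/y_{i+2}$, where $(y_1:y_2:y_3)$ are the
coordinates. Through $P_i$ take the side $P_iP_{i+1}$ and two more lines
$x_i=a_i$, $x_i=b_i$, where $a_i\ne b_i$ lie in $\CC^*$. Suppose that, apart
from the vertices, exactly $6-d\le2$ points lie on three of the nine lines, and
call them $P_4,\dots,P_{9-d}$.

Let $Y$ be the blow up of all the $P_k$, let $E_k$ be the exceptional curves,
and let $L$ be the class of a line. We put $E_k=0$ for $k>9-d$. Let $D_{i,1}$ be
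the strict transform of $P_iP_{i+1}$, and $D_{i,2},D_{i,3}$ those of the two
further lines through $P_i$. Set $D_i=D_{i,1}+D_{i,2}+D_{i,3}+E_{i-1}$. These
divisors are smooth, their sum has normal crossings, and
\begin{equation}\label{classes}
D_i\equiv-K_Y-2E_i+2E_{i-1},\qquad K_Y+L_i\equiv E_i-E_{i-1}.
\end{equation}

\begin{defin}\label{burniat}
The cover $S\to Y$ given by (A) is a \emph{Burniat surface}. It is \emph{nodal}
if $d=4$ and the line $P_4P_5$ contains a vertex, which we take to be $P_1$.
\end{defin}

In the three \emph{non nodal families} ($d=6,5,4$) no three of the $P_k$ are
collinear, so $Y$ is a Del Pezzo surface. We number the lines so that
\[
D_{i,2}\equiv L-E_i-E_4,\qquad D_{i,3}\equiv L-E_i-E_5.
\]
We normalize $b_1=b_2=b_3=1$ if $d\le5$, and then $a_1a_2a_3=1$ if $d=4$. So
each family is parametrized by a Zariski open subset $U$ of an affine space, and
has $n=d-2$ parameters modulo projectivities.

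To define the fourth family, let $Y$ be the blow up of five distinct points
whose only collinear triple is $P_1,P_4,P_5$. Its only $(-2)$-curve is
$N\equiv L-E_1-E_4-E_5$. Put
\[
V=L-E_2,\qquad W=L-E_3,\qquad (e_1,e_2,e_3,e_4)=(D_{2,1},E_1,E_4,E_5).
\]
The pencils $|V|$ and $|W|$ present $Y$ as the blow up of $\PP^1\times\PP^1$ at
four points of the diagonal. The $e_k$ are the exceptional curves, and
$N\equiv V+W-\sum e_k$ is the strict transform of the diagonal. The rulings
through the four points give eight \emph{lines} $V_k\equiv V-e_k$ and
$W_k\equiv W-e_k$, all disjoint from $N$. Choose
\[
C\in|V+W-e_1-e_2|=|L-E_1|,\qquad \Gamma\in|V+W-e_3-e_4|,
\]
containing none of the eight lines, and such that the divisors
\begin{align*}
\Delta_1&=V_1+V_2+C\equiv3V+W-2e_1-2e_2,\\
\Delta_2&=V_3+V_4+\Gamma\equiv3V+W-2e_3-2e_4,\\
\Delta_3&=W_1+W_2+W_3+W_4+N\equiv V+5W-2\textstyle\sum e_k
\end{align*}
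have no common point. The square roots of the equations of the even divisors
$\Delta_j+\Delta_k$ define a $G$-extension of $\CC(Y)$.

\begin{defin}\label{extended}
The surfaces with these function fields form the \emph{extended family}. Here
$d=4$, and there are $n=3$ parameters: the cross ratio of the four points, $C$
and $\Gamma$. They range over a Zariski open set $U\subset\CC^3$.
\end{defin}

If $C$ and $\Gamma$ are irreducible (they may be tangent), the branch divisors
on $Y$ are $D_i=\Delta_i$. These are the extended Burniat surfaces of
\cite{BC3}. Otherwise exactly one of $C,\Gamma$ is reducible, and by symmetry we
may assume $\Gamma=N+e_1+e_2$. The branch divisors are then
\[
D_1=\Delta_1+N,\qquad D_2=\Delta_2-N,\qquad D_3=\Delta_3-N,
\]
which are exactly those of the nodal Burniat surfaces.

For all four families let $Y'$ be the anticanonical model of $Y$. Thus $Y'=Y$,
except that in the extended family $N$ is contracted to a node. Let
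$\pi\colon X\to Y'$ be the normalization of $Y'$ in the $G$-extension, and let
$B'$ be its branch curve. Then $B'\equiv-3K_{Y'}$, and its pull back to $Y$ is
\begin{equation}\label{pieces}
B=\sum_{i=1}^3\Big(E_i+\sum_{j=1}^3D_{i,j}\Big),\quad\text{respectively}\quad
B=\sum_{k=1}^4(V_k+W_k)+C+\Gamma,
\end{equation}
in the non nodal families, respectively in the extended one. We call these
twelve, respectively ten, summands the \emph{pieces} of $B$.

\begin{lemma}\label{family}
In each case the surfaces $X$ form a flat family over $U$ of canonical models
with $\chi=1$ and $K^2=d$, and $\pi$ is the bicanonical map. Two of them are
isomorphic if and only if their configurations $(Y,\{D_1,D_2,D_3\})$ are. The
image $\sC$ of $U$ in $\MM^{can}_{1,d}$ is irreducible of dimension $n$.
\end{lemma}

\begin{proof}
At a smooth point of $Y'$ at most two branch divisors meet, so $X$ has local
equations $z_1^2=\delta_j$, $z_2^2=\delta_k$, where $\delta_i$ defines $D_i$.
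The two divisors are smooth and transversal, except that $C$ and $\Gamma$ may be
simply tangent ($C\cdot\Gamma=2$). A tangency gives a node of $X$.

Near its node write $Y'=\CC^2/\pm1$. The eight lines are absent there, and
$C+\Gamma\equiv-K_Y$ is the pull back of a Cartier divisor $\{h=0\}$. One of
$C,\Gamma$, say $C$, misses $N$. So $\Delta_1+\Delta_3$ defines the double cover
$\CC^2\to\CC^2/\pm1$, and $\Delta_1+\Delta_2$ then gives $X=\{w^2=h(u,v)\}$.
The function $h$ is a unit if $\Gamma$ is irreducible, and has an ordinary
double point if $\Gamma=N+e_1+e_2$.

The family of the surfaces $Y'$ is locally trivial along the nodes, so all these
equations hold with parameters. Hence the $X$ form a flat family of surfaces
with at most nodes. The Hurwitz formula gives
\[
2K_X\equiv\pi^*(2K_{Y'}+B')\equiv\pi^*(-K_{Y'}),
\]
so $K_X$ is ample and $K_X^2=d$. By (A) and \eqref{classes}, a Burniat surface
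has $\chi=4+\frac12\sum L_i(L_i+K_Y)=1$, and by flatness so does every $X$.
Therefore $h^0(2K_X)=d+1=h^0(-K_{Y'})$. As $-K_{Y'}$ is very ample, $\pi$ is the
bicanonical map, and so $X$ and its configuration determine each other.
Finally, $Y$ has finitely many $(-1)$-curves, hence finitely many presentations
as a blow up. This gives $\dim\sC=n$.
\end{proof}

Below, $\Omega^1_Y(\log D)$ denotes the reflexive sheaf of forms with
logarithmic poles at the general points of $D$. Finite subsets of $Y$ can thus
be ignored when taking sections.

\begin{lemma}\label{conic}
Let $f\colon Y\to\PP^1$ have reduced fibres and general fibre $F\cong\PP^1$. Let
$D$ be a reduced divisor and $D^v$ the part of it contained in fibres. If $M$ is
a divisor with $(M+D)\cdot F\le1$, then
\[
H^0(\Omega^1_Y(\log D)(M))\cong H^0(\hol_Y(M+D^v-2F)).
\]
\end{lemma}

\begin{proof}
Since the fibres are reduced, outside a finite set there is an exact sequence of
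vector bundles
\[
0\to(f^*\Omega^1_{\PP^1})(D^v)\to\Omega^1_Y(\log D)\to
\Omega^1_{Y/\PP^1}(D-D^v)\to0.
\]
After twisting by $M$ the quotient has degree $-2+(M+D)\cdot F<0$ on $F$, so it
has no nonzero sections.
\end{proof}

The pencils $|L-E_i|$, among them $|C|$ and $|W|$, have reduced fibres because
the points $P_k$ are distinct. By symmetry so does $|\Gamma|$.

\begin{prop}\label{tangent}
The minimal model $S$ of any member of the four families satisfies
$h^1(\Theta_S)\le n$.
\end{prop}

\begin{proof}
Since $h^0(\Theta_S)=0$, Riemann--Roch and Serre duality give
\[
h^1(\Theta_S)=10-2d+h^0(\Omega^1_S\otimes\Omega^2_S).
\]
So we must bound the last term by $6,3,0$ in the non nodal families with
$d=6,5,4$, and by $1$ in the extended family. A section of
$\Omega^1_S\otimes\Omega^2_S$ is regular on the smooth locus of any birational
model. It therefore suffices to count the sections of the sheaf \eqref{split}.

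\emph{The invariant summand.} Let $D^\circ$ be the sum of those curves among
$N,C,\Gamma$ that are irreducible components of $D$; in the non nodal families
$D^\circ=0$. Along any other component $A$ the divisor $D$ has normal crossings,
and $K_Y\cdot A<0$. The residue along $A$ lies in $H^0(\hol_A(K_Y))=0$, so we
may replace $D$ by $D^\circ$. For $F\equiv L-E_1$ we have $K_Y\cdot F=-2$ and
$D^\circ\cdot F\le2$. Lemma \ref{conic} yields a line bundle of degree $-2$ on
$F$, so this summand has no nonzero sections.

\emph{The other summands for a Burniat surface, nodal or not.} Take
$F\equiv L-E_i$ and $M=K_Y+L_i$. By \eqref{classes}, $D_i\cdot F=0$,
$M\cdot F=1$ and
\[
M+D_i-2F\equiv L-E_{i+1}-E_4-E_5.
\]
By Lemma \ref{conic}, the sections correspond to the linear forms vanishing at
$P_{i+1}$ and at $P_4,\dots,P_{9-d}$. Summing over $i$ gives dimension $6,3,0$
in the non nodal cases and $1$ in the nodal case.

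\emph{The other summands when $C$ and $\Gamma$ are irreducible.} For $i=1$ take
$F\equiv C$ and $M=K_Y+L_1\equiv W-e_3-e_4$. Again $D_1\cdot F=0$ and
$M\cdot F=1$, and $M+D_1-2F\equiv V-e_3-e_4$ is not effective. The case $i=2$ is
symmetric.

For $i=3$ the divisor $M=K_Y+L_3\equiv V-W$ is trivial on $N$, which is a
connected component of $D_3$. The residue sequence
\[
0\to\Omega^1_N\to\Omega^1_Y(\log N)|_N\to\hol_N\to0
\]
does not split, since its class is a nonzero multiple of $c_1(\hol_N(N))\neq0$.
Hence every section has residue zero along $N$, and we may replace $D_3$ by
$\sum W_k$. Lemma \ref{conic} with $F\equiv W$ now gives the class
$M+\sum W_k-2W\equiv N$, and $h^0(\hol_Y(N))=1$.
\end{proof}

\section{One parameter limits of the four families}

Fix one of the families, and let $[X_0]$ lie in the closure of $\sC$. By curve
selection in the Hilbert scheme of pluricanonical models, $X_0$ is the fibre
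over $0$ of a flat family of canonical models $\sX\to T$, where $T$ is a smooth
curve and the family over $T\setminus\{0\}$ is pulled back from $U$. We shrink
$T$ around $0$ whenever necessary.

By (C) the group $G$ acts on $\sX$. Let $\pi\colon\sX\to\sY'$ be the quotient and
$\sB'$ its reduced branch divisor. The fibres $Y'_t=X_t/G$ are normal and
irreducible. At a smooth point of $X_0$ there are coordinates $z_1,z_2,t$ on
$\sX$ in which the stabilizer acts diagonally. Hence $X_0\to Y'_0$ is a
$G$-cover, its three branch divisors are the limits of those of $X_t\to Y'_t$,
and their sum is $B'_0=\sB'|_{Y'_0}$.

\begin{prop}\label{reduced}
The surface $Y'_0$ has only rational double points, and $-K_{Y'_0}$ is ample.
The divisor $\sB'$ is Cartier, and the pull back $B_0$ of $B'_0$ to the minimal
resolution $Y_0$ of $Y'_0$ is reduced.
\end{prop}

\begin{proof}
The stabilizer of any point of $\sX$ acts by $\pm1$ on the fibre of the line
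bundle $\omega_\sX$, hence trivially on the fibre of $\omega_\sX^{2}$. By
averaging, $\omega_\sX^2$ has an invariant generator near each orbit (this is
Kempf's descent criterion). Therefore
\[
(\pi_*\omega_\sX^2)^G=\hol_{\sY'}(2K_{\sY'}+\sB')
\]
is a line bundle. Its pull back is $\omega_\sX^2$, so it is relatively ample.

The relation $\sB'\equiv-3K_{\sY'}$ holds on the generic fibre. As $Y'_0$ is a
principal prime divisor, it holds on all of $\sY'$ after shrinking $T$. So
$-K_{\sY'}\equiv2K_{\sY'}+\sB'$ is Cartier and relatively ample, and $\sB'$ is
Cartier too.

By (D) the pair $(Y'_0,\frac12B'_0)$ is klt. In particular $Y'_0$ is klt and
Gorenstein, that is, it has only rational double points. Consequently
$K_{Y_0}+\frac12B_0$ is the pull back of $K_{Y'_0}+\frac12B'_0$. The klt
condition says that the coefficients of $\frac12B_0$ are less than $1$. Since
$B_0$ is integral, it is reduced.
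\end{proof}

\begin{rem}
The 2009 preprint of \cite{BC2} obtains the Gorenstein property from the claim
that it holds for every normal $\mathbb Q$-Gorenstein Del Pezzo surface of degree
at least $4$. The cone $\PP(1,1,4)$ contradicts that claim, so some use of the
cover is necessary here.
\end{rem}

By (E), after passing to a disc and making a base change, the minimal
resolutions $Y_t$ form a smooth family $\sY$. This identifies the lattices
$\Pic(Y_t)=H^2(Y_t,\ZZ)$, and a class which is effective for $t\ne0$ is
effective on $Y_0$. The pull back of $\sB'$ to $\sY$ contains no fibre. Hence
the decomposition \eqref{pieces} extends to $t=0$, and we can speak of the
pieces of $B_0$.

\begin{lemma}\label{roots}
In the non nodal families $Y_0$ has no $(-2)$-curve. In the extended family
every $(-2)$-curve of $Y_0$ has class $N$.
\end{lemma}

\begin{proof}
Let $R$ be a $(-2)$-curve. Since $B_0$ is reduced, at most one piece contains
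$R$, and all other pieces meet $R$ nonnegatively. As $K_{Y_0}\cdot R=0$, we get:
\begin{quote}
$(*)$ if some pieces not containing $R$ add up to an anticanonical divisor, then
each of them is orthogonal to $R$.
\end{quote}

In the non nodal families $B_0=H_1+H_2+H_3$, where
\[
H_i=E_i+D_{i,1}+D_{i,2}+D_{i-1,3}\equiv-K_{Y_0}.
\]
By cyclic symmetry we may assume that $(*)$ applies to $H_1$ and $H_2$. Their
pieces include the classes
\[
E_1,\ \ E_2,\ \ L-E_1-E_2,\ \ L-E_2-E_3,\ \ L-E_1-E_4,\ \ L-E_1-E_5,
\]
which generate $\Pic(Y_0)$. This contradicts $R^2=-2$.

In the extended family, $V_j+V_k+W_l+W_m\equiv-K_{Y_0}$ whenever
$\{j,k,l,m\}=\{1,2,3,4\}$. By the symmetry of these six relations, we may assume
that none of the eight pieces in them contains $R$, except possibly $V_1$. The
three relations without $V_1$ involve all the other seven pieces, which are
therefore orthogonal to $R$ by $(*)$. Any remaining relation gives
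$V_1\cdot R=0$. So $V\cdot R=W\cdot R=e_k\cdot R$ for all $k$, which means that
$R$ is a multiple of $N$. Since $R^2=N^2$ and $N$ is effective, $R\equiv N$.
\end{proof}

\begin{theo}\label{closed}
For each of the four families, $\sC$ is closed. So is the locus of nodal Burniat
surfaces.
\end{theo}

\begin{proof}
We first identify $Y_0$. For $k\le9-d$ the class $E_k$ is effective and has
anticanonical degree $1$. By Lemma \ref{roots}, $E_k\equiv\ell+mN$ with $\ell$
irreducible and $m\ge0$, where $m=0$ in the non nodal families. In the extended
family adjunction gives
\[
-1\le\ell^2=-1-2m\,E_k\cdot N-2m^2,
\]
and $E_k\cdot N\ge0$, so again $m=0$. Thus the $E_k$ are disjoint
$(-1)$-curves, and contracting them presents $Y_0$ as the blow up of $\PP^2$ at
$9-d$ distinct points. By Lemma \ref{roots}, these points have the same
collinear triples as for $t\ne0$.

Next we identify the branch divisors. The pieces of $B_0$ of anticanonical
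degree $1$ are the prescribed lines, since their classes determine them. The
other pieces lie in the prescribed pencils. Because $B_0$ is reduced, no two
pieces share a component. In the non nodal families every reducible member of
$|L-E_i|$ contains a piece of class $L-E_i-E_k$, so all pieces are irreducible
and we get nine distinct lines in the plane. In the extended family $C$ and
$\Gamma$ contain none of the eight lines, and one of them does not contain $N$.
So $\Delta_1$ or $\Delta_2$ is disjoint from $N$.

The three branch divisors have no common point on $Y'_0$. Indeed, at a point
$x\in X_0$ above it, each of the three involutions would fix a curve through
$x$, and so would act by $-1$ on the fibre of $\omega_{X_0}$ at $x$. But their
product is the identity.

The limit configuration therefore satisfies Definition \ref{burniat},
respectively \ref{extended}. Its cover and the normalization of $Y_0$ in
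$\CC(X_0)$ have the same branch divisors away from $N$. They also agree along
$N$, because the sums $D_j+D_k$ must be even in $\Pic(Y_0)$ and $N$ is not even.
By the uniqueness in (A), $[X_0]\in\sC$.

Finally, if $\Gamma$ contains $N$ for all $t\ne0$, then it does so for $t=0$.
\end{proof}

\section{Proof of the main theorems and a corollary}

Let $[X]\in\sC$. Lemma \ref{family}, (B) and Proposition \ref{tangent} give
\[
n\le\dim\Def(X)=\dim\Def(S)\le h^1(\Theta_S)\le n.
\]
So $\Def(S)$ is smooth of dimension $n$. The same holds for $\Def(X)$, since
regularity descends under flat local maps. Both moduli spaces are thus normal of
dimension $n$ at this point, and in particular locally irreducible. The closed
irreducible set $\sC$ has dimension $n$, so it contains a neighbourhood of
$[X]$. Hence $\sC$ is an irreducible normal connected component. In the non
nodal families $S=X$, and the two moduli spaces coincide along $\sC$.

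Only rationality remains. The two loci of Burniat surfaces with $K^2=4$, nodal
and non nodal, are irreducible unirational surfaces, so they are rational by
Castelnuovo's theorem. In the other cases we use that, by Lemma \ref{family},
$\CC(\sC)$ consists of the rational functions on $U$ that depend only on the
isomorphism class of the configuration.

We also use Fischer's theorem: the field of invariants of a complex linear
representation of a finite abelian group is rational. (In diagonal coordinates
it is generated by a basis of the lattice of invariant Laurent monomials.)

\begin{theo}\label{rat56}
The components with $K^2=5$ and $K^2=6$ are rational.
\end{theo}

\begin{proof}
For $d=5$ the only $(-1)$-curve outside $D$ is $E_4$, and we contract it. In
both cases an isomorphism of configurations is then an automorphism of the Del
Pezzo surface of degree $6$. The automorphism group of this surface is the
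semidirect product of the torus $(\CC^*)^2$ and the symmetry group of the hexagon
\[
E_1,\ D_{1,1},\ E_2,\ D_{2,1},\ E_3,\ D_{3,1}.
\]
The divisor $D_i$ consists of two smooth members of $|L-E_i|$ and one side from
each of the two reducible members $D_{i,1}+E_{i+1}$ and $E_{i-1}+D_{i-1,1}$. In
both, it is the side that comes first in the cyclic order. Hence the rotations
of the hexagon preserve the class of Burniat configurations, and the reflections
do not. The rotations form a group $\ZZ/6\ZZ$, generated by the cyclic
permutation of the indices and the Cremona involution $x_i\mapsto1/x_i$.

Let $d=5$. The normalization $b_i=1$ uses up the torus. The group $\ZZ/6\ZZ$
acts linearly on the coordinates $(a_i-1)/(a_i+1)$, so Fischer's theorem
applies.

Let $d=6$. The torus multiplies $(a_i,b_i)$ by $\lambda_i$, where
$\lambda_1\lambda_2\lambda_3=1$. The invariants of the torus and of the three
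exchanges $a_i\leftrightarrow b_i$ are generated by
\[
w_i=\frac{(a_i+b_i)^2}{a_ib_i}\quad(i=1,2,3),\qquad v=\prod_{i=1}^3(a_i+b_i).
\]
The Cremona involution fixes the $w_i$ and sends $v$ to $w_1w_2w_3/v$. The
cyclic permutation fixes $v$. Hence
\[
\CC(\sC)=\CC(w_1,w_2,w_3)^{\ZZ/3\ZZ}\big(v+w_1w_2w_3/v\big),
\]
which is rational by Fischer's theorem.
\end{proof}

\begin{rem}
The preprint of \cite{BC2} divides by the reflections as well. That only
rotations occur agrees with \cite{AP,AH,BS}, and \cite{BS} contains another
proof of rationality for $K^2=6$.
\end{rem}

\begin{theo}
The component of the extended family is rational.
\end{theo}

\begin{proof}
For a general member, $C$ and $\Gamma$ come from the graphs in
$\PP^1\times\PP^1$ of two general elements $A_1,A_2\in PGL_2(\CC)$, whose fixed
points give the four points blown up. An isomorphism of configurations preserves
$N$, and hence $D_3$. So it preserves the classes
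\[
V+W\equiv-K_Y-N,\qquad V-W\equiv K_Y+L_3.
\]
It therefore comes from an automorphism of $\PP^1\times\PP^1$ preserving each
ruling and the diagonal. Thus $\sC$ is birational to the space of unordered
pairs $\{A_1,A_2\}$ up to simultaneous conjugation.

By the theorem of Vogt and Fricke (see \cite{Go}), the traces
\[
\alpha=\tr A_1,\qquad\beta=\tr A_2,\qquad\gamma=\tr A_1A_2
\]
of a pair in $SL_2(\CC)$ take arbitrary values, and they determine a general
pair up to conjugation. Changing the sign of a lift changes the signs of
$(\alpha,\gamma)$ or of $(\beta,\gamma)$, and the invariants of these changes
form the field $\CC(\alpha^2,\beta^2,\alpha\beta\gamma)$. Exchanging $A_1$ and
$A_2$ exchanges $\alpha$ and $\beta$ and fixes $\gamma$. Hence
\[
\CC(\sC)=\CC(\alpha^2+\beta^2,\ \alpha^2\beta^2,\ \alpha\beta\gamma).\qedhere
\]
\end{proof}

This completes the proof of Theorems \ref{nodal} and \ref{nonnodal}. Together
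with Lemma \ref{family} they give the following.

\begin{cor}
Let $S$ be deformation equivalent to a Burniat surface $S_0$ with $K^2\ge4$.
Then $|2K|$ makes the canonical model of $S$ a finite $G$-cover of a Del Pezzo
surface of degree $K^2$. This surface has exactly one node if $S_0$ is nodal.
Otherwise it is smooth, and $S$ is itself a Burniat surface.
\end{cor}

\end{document}
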